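\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sh}{sh}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\proj}{\mathsf{proj}\,}
\newcommand{\tri}{\mathsf{tri}}
\newcommand{\etilt}{\mathsf{e\mbox{-}tilt}\,}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bv}{\mathbf{v}}
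\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\emptyset}{\varnothing}

\title[Lawrence polytopes and distance algebras]{Triangulations of Lawrence polytopes and\\ tilting modules over distance algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every Lawrence polytope we construct a finite-dimensional algebra whose exceptional modules are in bijection with the transversal simplices of the polytope. We show that triangulations then correspond to tilting modules with exceptional summands, and bistellar flips to irreducible mutations. The Lawrence polytopes of rank one are the prisms $\Delta_n\times\Delta_1$, and there our bijections specialise to those of Iyama and Williams for preprojective algebras of type~$A$. For arbitrary $l$ and $m$, we also obtain a bijection between triangulations of $\Delta_l\times\Delta_m$ and the self-orthogonal modules of maximal size in an explicit subcategory.
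\end{abstract}

\maketitle

\section{Introduction}

Many classification results in tilting theory can be phrased in terms of triangulations. The prototype is the convex polygon, whose triangulations are the clusters of type~$A$ \cite{fz}. In higher dimensions, Oppermann and Thomas \cite{ot} matched triangulations of even-dimensional cyclic polytopes with certain tilting modules over higher Auslander algebras.

Iyama and Williams \cite{iw} found a second family. They proved that internal $n$-simplices of the prism $\Delta_n\times\Delta_1$ correspond to indecomposable two-term presilting complexes over the preprojective algebra $\Pi_n$ of type $A_n$, in such a way that triangulations correspond to two-term silting complexes and flips to mutations. In this exact form their theorem has little room to grow: a polytope of dimension at least two for which it holds is an iterated pyramid over a polygon or a prism (Proposition~\ref{prop:limit}).

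There is, however, a large class of polytopes in which the prism is the simplest member. Given non-zero vectors $V=(\bv_0,\dots,\bv_n)$ spanning $\mathbb{R}^d$, the \emph{Lawrence polytope} $L(V)$ is the convex hull of the points
\[
a_e=(\eps_e,0),\qquad b_e=(\eps_e,\bv_e)\qquad(0\leqslant e\leqslant n)
\]
of $\mathbb{R}^{n+1}\times\mathbb{R}^d$, where $\eps_e$ is a standard basis vector. For $d=1$ this is a prism. In general, its triangulations are the fine tilings of the zonotope $\sum_e[0,\bv_e]$ \cite{hrs}. They include the rhombus tilings of polygons, they need not be regular, and they need not be connected by flips \cite{liu}. We call a simplex \emph{transversal} if it contains exactly one of $a_e$ and $b_e$ for each $e$.

We extend the theorem of Iyama and Williams to all Lawrence polytopes. Fix a regular triangulation $\cS$ of $L(V)$. Our algebra $A_\cS$ is given by the doubled edge graph of the corresponding tiling, with shortest paths between the same vertices identified and all other paths set to zero. A module is \emph{exceptional} if it has only scalar endomorphisms and no self-extensions of positive degree.

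\begin{theorem}[Proposition~\ref{prop:simp}, Corollary~\ref{cor:tri}, Propositions~\ref{prop:flip} and~\ref{prop:generic}]\label{thm:main}
Let $A=A_\cS$.
\begin{enumerate}
\item The transversal simplices of $L(V)$ are in bijection with the exceptional $A$-modules. All of these have projective dimension at most $d$.
\item This induces a bijection between the triangulations of $L(V)$ and the basic tilting $A$-modules whose indecomposable summands are exceptional. The latter are precisely the basic tilting modules of smallest dimension.
\item Bistellar flips correspond to irreducible mutations.
\item If $V$ is in general position, then the internal $n$-simplices correspond to the exceptional modules which are not projective-injective, and flips correspond to exchanges of a single indecomposable summand.
\end{enumerate}
\end{theorem}

For $d=1$, projective resolutions of these modules give the two-term complexes over $\Pi_n$ from \cite{iw} (Proposition~\ref{prop:prism}).

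The other natural generalisation of the prism is the product of two arbitrary simplices. Call a simplex of $\Delta_l\times\Delta_m$ a \emph{tope} if it projects bijectively onto one of the two factors. Taking $V$ to be the vertex set of $\Delta_l\times\Delta_m$, we attach an exceptional $A$-module $M_\sigma$ to each tope $\sigma$.

\begin{theorem}[Proposition~\ref{prop:product}]\label{thm:product}
For all $l,m\geqslant1$, the triangulations of $\Delta_l\times\Delta_m$ are in bijection with the basic self-orthogonal modules in $\add\{M_\sigma\mid\sigma\text{ a tope}\}$ which have the largest possible number of indecomposable summands.
\end{theorem}

Flips are again detected by extension groups. Theorem~\ref{thm:product} is weaker than Theorem~\ref{thm:main} in two respects: the modules are not tilting, and the subcategory is given by a list rather than by an intrinsic property.

Several of our ingredients come from earlier work. The algebra $A_\cS$ is a distance algebra, in the sense of Asao and Ivanov \cite{asao} and Chan and Xing \cite{cx}. The deformation of it which we use is a variant of the hypertoric algebras of Braden, Licata, Proudfoot and Webster. Derived equivalences between hypertoric algebras are constructed from bimodules like ours in \cite[Section~6]{blpw}, and for Euclidean oriented matroid programs in \cite[Section~8]{km}. Our contribution is the classification of the modules and of their mutations. On the combinatorial side, we rely on the description of zonotopal tilings by separated collections due to Galashin and Postnikov \cite{gp}. The combinatorial half of Theorem~\ref{thm:product} is a form of the matching ensemble theorem of Oh and Yoo \cite{oy} and Yao \cite{yao}, and we give a short direct proof of the form we need.

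Section~\ref{sect:back} collects what we need about tilting modules and triangulations. In Section~\ref{sect:res} we first compute extensions over the deformation of $A$, and then derive the bijections for simplices and for triangulations. We finish with the comparison with $\Pi_n$ and with products of simplices.

\section{Background}\label{sect:back}

\subsection{Representation theory}

Let $A$ be a finite-dimensional algebra over an arbitrary field $K$. Modules are finitely generated right modules, considered up to isomorphism.

\subsubsection{Tilting modules}

A module $M$ is \emph{self-orthogonal} if $\Ext^{>0}_A(M,M)=0$, and \emph{exceptional} if in addition $\End_A(M)=K$. Following \cite{miy}, a self-orthogonal module $T$ of finite projective dimension is \emph{tilting} if there is an exact sequence $0\to A\to T^0\to\dots\to T^r\to0$ with all $T^i\in\add T$. The classes of the distinct indecomposable summands of $T$ then form a basis of $K_0(\proj A)$. We write $\etilt A$ for the set of basic tilting modules all of whose indecomposable summands are exceptional.

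\subsubsection{Mutation}

Let $T=U\oplus X_1\oplus\dots\oplus X_s$ and $T'=U\oplus Y_1\oplus\dots\oplus Y_s$ be distinct elements of $\etilt A$, where $U$ is their largest common summand and the $X_i$ and $Y_i$ are indecomposable. We say that $T$ and $T'$ are related by a \emph{mutation} if, after renumbering and possibly interchanging $T$ and $T'$, there are exact sequences
\begin{equation}\label{eq:exchange}
0\to X_i\to U_i^1\to\dots\to U_i^r\to Y_i\to0\qquad(1\leqslant i\leqslant s)
\end{equation}
with all $U_i^j\in\add U$. This is the $r$-fold iterate of the mutation of \cite{ai} with respect to $U$. The mutation is \emph{irreducible} if no third element of $\etilt A$ has $U$ as a summand.

\subsection{Convex polytopes}

Our reference for triangulations is \cite{drs}.

\subsubsection{Triangulations}

We identify simplices with their vertex sets, and regard a triangulation of a polytope $P$ as a simplicial complex on the vertices of $P$. The set of triangulations is $\tri(P)$. A simplex is \emph{internal} if it is not contained in the boundary of $P$. A \emph{circuit} $(Z,Z')$ is a minimal affinely dependent set of vertices, divided into two \emph{halves} by the signs of the dependence. Two vertex sets \emph{cross} if they contain opposite halves of a circuit. Two simplices meet in a common face if and only if they do not cross \cite[Section~4.1]{drs}. It follows that
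\begin{equation}\label{eq:cross}
\text{a simplex which crosses no simplex of $\cT\in\tri(P)$ belongs to $\cT$.}
\end{equation}
A \emph{bistellar flip} on a circuit $(Z,Z')$ applies when the star of $Z$ is a join $Z*\partial Z'*\cL$, and replaces this star by $\partial Z*Z'*\cL$. By \cite[Section~4.4]{drs}, this agrees with the definition used in \cite{iw}.

\begin{lemma}\label{lem:flip}
Two triangulations $\cT$ and $\cT'$ are related by a flip if and only if there is exactly one circuit $(Z,Z')$ with $Z\in\cT$ and $Z'\in\cT'$.
\end{lemma}
\begin{proof}
A flip on $(Z,Z')$ removes only simplices containing $Z$ and adds only simplices containing $Z'$. Any circuit as in the statement therefore contains $(Z,Z')$, and so equals it.

Conversely, suppose that $(Z,Z')$ is unique. By \eqref{eq:cross}, the simplices of $\cT\setminus\cT'$ are those of $\cT$ containing $Z$, and symmetrically. So the open stars of $Z$ in $\cT$ and of $Z'$ in $\cT'$ are the same subset of $P$. Removing this set from its closure gives $\partial Z*\lk_{\cT}Z=\partial Z'*\lk_{\cT'}Z'$. Let $\cL$ consist of the simplices of this complex disjoint from $Z\cup Z'$. Comparing the simplices disjoint from $Z$ gives $\lk_\cT Z=\partial Z'*\cL$, and likewise $\lk_{\cT'}Z'=\partial Z*\cL$.
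\end{proof}

\subsubsection{Lawrence polytopes}

Let $n,d\geqslant1$ and $E=\{0,\dots,n\}$, and let $V$ be as in the introduction. We say that $V$ is in \emph{general position} if any $d$ of its vectors are independent. For $G\subseteq E$, a \emph{word on $G$} is an element $p\in\{a,b\}^G$. We identify it with the simplex $\{a_e\mid p_e=a\}\cup\{b_e\mid p_e=b\}$, and write $\bar p$ for the word with all letters switched. A \emph{word} is a word on $E$, that is, a transversal simplex.

Let $C\subseteq E$ be a minimal dependent set, so $|C|\geqslant2$. A non-zero dependence $\sum_{e\in C}\lambda_e\bv_e=0$ determines a word $c$ on $C$, with $c_e=b$ exactly when $\lambda_e>0$. The affine dependences of $L(V)$ are the relations $\sum\lambda_e(b_e-a_e)=0$ with $\sum\lambda_e\bv_e=0$, so the circuits of $L(V)$ are the pairs $(c,\bar c)$. We call $C$ the \emph{support} of the circuit.

Given $\cT\in\tri(L(V))$, choose from each circuit a half which is not in $\cT$. A vertex set containing none of the chosen halves is a simplex, and lies in $\cT$ by \eqref{eq:cross}. This applies in particular to the other halves. Hence \emph{$\cT$ contains exactly one half of each circuit, and a vertex set lies in $\cT$ if and only if all the halves contained in it do.}

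Write $W(\cT)$ for the set of words in $\cT$. A maximal simplex meets every pair $\{a_e,b_e\}$, so every word on $G$ which lies in $\cT$ extends to an element of $W(\cT)$. The Cayley trick \cite{hrs} identifies $W(\cT)$ with the vertex set of the tiling given by $\cT$, and turns \cite[Theorem~2.7]{gp} into the following statement.

\begin{theorem}[Galashin--Postnikov]\label{thm:gp}
Let $N$ be the number of independent subsets of $V$. A set of pairwise non-crossing words has at most $N$ elements, and $\cT\mapsto W(\cT)$ is a bijection from $\tri(L(V))$ to the set of those with exactly $N$ elements.
\end{theorem}

Call $G\subseteq E$ \emph{planar} if it is a union of supports of circuits and the dependences supported in $G$ form a two-dimensional space. The equations $\lambda_e=0$, for $e\in G$, cut out $k\geqslant2$ lines in this plane. The resulting $2k$ rays correspond to the halves supported in $G$, which are thereby cyclically ordered. The next statement is Las Vergnas' extension theorem \cite[Theorem~7.1.8]{om} combined with the Bohne--Dress theorem; see also \cite[Theorem~7.2]{gp}.

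\begin{theorem}\label{thm:lv}
A choice of one half from each circuit of $L(V)$ comes from a triangulation if and only if, for each planar $G$, the chosen halves supported in $G$ are cyclically consecutive.
\end{theorem}

\subsubsection{Cube complexes}

For $Y\subseteq\{a,b\}^E$, let $X(Y)$ be the complex of all faces of the cube $[a,b]^E$ whose vertices lie in $Y$. The following lemma expresses a known property of lopsided, or ample, sets \cite{law,bcdk}. We include the proof.

\begin{lemma}\label{lem:ample}
Let $\cT\in\tri(L(V))$, let $p$ be a word on $G\subseteq E$, and let $W_p$ be the set of words of $\cT$ containing $p$. Then $X(W_p)$ is contractible if $p\in\cT$, and empty otherwise. Its dimension is at most $d$.
\end{lemma}
\begin{proof}
Let $\sh Y$ be the set of $I\subseteq E$ such that $Y$ projects onto $\{a,b\}^I$. For $e\in E$, let $Y_a,Y_b\subseteq\{a,b\}^{E\setminus e}$ be the two slices of $Y$. The members of $\sh Y$ avoiding $e$ form $\sh(Y_a\cup Y_b)$, which contains $\sh Y_a\cup\sh Y_b$. Those containing $e$ correspond to $\sh Y_a\cap\sh Y_b$, which contains $\sh(Y_a\cap Y_b)$. By induction on $|E|$ we get $|Y|\leqslant|\sh Y|$ in two ways:
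\begin{gather*}
|Y|=|Y_a|+|Y_b|\leqslant|\sh Y_a|+|\sh Y_b|\leqslant|\sh Y|,\\
|Y|=|Y_a\cup Y_b|+|Y_a\cap Y_b|\leqslant|\sh(Y_a\cup Y_b)|+|\sh(Y_a\cap Y_b)|\leqslant|\sh Y|.
\end{gather*}
Call $Y$ \emph{ample} if $|Y|=|\sh Y|$. In that case $Y_a$, $Y_b$ and $Y_a\cap Y_b$ are ample, and $\sh(Y_a\cap Y_b)=\sh Y_a\cap\sh Y_b$. In particular $Y_a\cap Y_b$ is non-empty if both slices are. Since $X(Y)$ consists of $X(Y_a)$ and $X(Y_b)$ joined by a cylinder over $X(Y_a\cap Y_b)$, induction shows that $X(Y)$ is contractible for every non-empty ample $Y$.

Every member of $\sh W(\cT)$ is independent, since $\cT$ omits a half of each circuit. This gives the bound on the dimension, and shows that $W(\cT)$ is ample by Theorem~\ref{thm:gp}. Hence its iterated slice $W_p$ is ample.
\end{proof}

\section{Results}\label{sect:res}

Fix $\cS\in\tri(L(V))$ and put $W=W(\cS)$. Regularity of $\cS$ is needed only in Proposition~\ref{prop:flip} and the remark after it.

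\subsection{Representation theory of $A$ and its deformation}

Let $R=K[[z_e\mid e\in E]]$, with maximal ideal $\fm$. Let $H$ be the $R$-algebra with basis $g_{xy}$, indexed by pairs of words, and with multiplication
\[
g_{xy}\,g_{yw}=\mu(x,y,w)\,g_{xw},\qquad\text{where }\ \mu(x,y,w)=\prod_{e\,:\,x_e=w_e\neq y_e}z_e .
\]
All other products of basis elements are zero. Concretely, $g_{xy}$ is the $(x,y)$ matrix unit multiplied by $z^{x\setminus y}:=\prod_{x_e=b,\,y_e=a}z_e$. The map $g_{xy}\mapsto g_{yx}$ is an anti-automorphism of $H$. For every word $u$, whether or not it lies in $W$, we put
\[
\Lambda=\bigoplus_{x,y\in W}Rg_{xy},\qquad \hM_u=\bigoplus_{y\in W}Rg_{uy},\qquad A=A_\cS=\Lambda/\fm\Lambda,\qquad M_u=\hM_u/\fm\hM_u .
\]
Then $\hM_u$ is a $\Lambda$-module and $M_u$ is an $A$-module, with $\dim M_u=N$ and $\dim A=N^2$. For $u\in W$ these are the indecomposable projective modules.

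By Lemma~\ref{lem:ample}, the smallest face of the cube containing distinct $x,y\in W$ contains a neighbour of $x$ in $W$. So the distance in the edge graph of $X(W)$ is the Hamming distance, and $A$ is the algebra described in the introduction.

Fix a word $u$. Let $X=X(W)$, and let $X_e$ be the subcomplex of cubes all of whose vertices agree with $u$ at $e$. For a cube $Q$ of $X$, let $u_Q$ be the vertex of $Q$ farthest from $u$. Thus $u_Q$ differs from $u$ at $e$ if and only if $Q\not\subseteq X_e$. Left multiplication by $g_{uu_Q}$ identifies the projective module $\hM_{u_Q}$ with a submodule $P_Q\subseteq\hM_u$. If $Q'$ is a face of $Q$, then $g_{uu_Q}=g_{uu_{Q'}}g_{u_{Q'}u_Q}$, so $P_Q\subseteq P_{Q'}$. These inclusions, with the signs of the cellular boundary map, define a complex $F(u)$ with
\[
F(u)_i=\bigoplus_{\dim Q=i}P_Q .
\]
It is a cellular resolution in the spirit of \cite{bs}.

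\begin{lemma}\label{lem:res}
The complex $F(u)$ is a projective resolution of $\hM_u$, and $F(u)\otimes_RK$ is a projective resolution of $M_u$. Both have length at most $d$.
\end{lemma}
\begin{proof}
For $y\in W$ we have $P_Q\,g_{yy}=R\,\mu(u,u_Q,y)\,g_{uy}$. Given $\alpha\in\mathbb{N}^E$, it follows that $z^\alpha g_{uy}\in P_Q$ if and only if $Q\subseteq X_e$ for every $e$ with $u_e=y_e$ and $\alpha_e=0$. The coefficients of $z^\alpha g_{uy}$ in $F(u)\to\hM_u$ therefore form the augmented chain complex of the intersection of these $X_e$. This intersection contains $y$, so it is contractible by Lemma~\ref{lem:ample}. Hence the augmented complex is exact. Its terms are free over $R$, so it remains exact modulo $\fm$.
\end{proof}

Let us say that $u$ \emph{lies over} $w$ at $C$ if $C$ is the support of a half $c\notin\cS$ with $c\subseteq u$ and $\bar c\subseteq w$. Two words cross if and only if one of them lies over the other at some $C$. The next computation, which is modelled on Hochster's formula, is the basis for everything that follows.

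\begin{proposition}\label{prop:ext}
Let $u$ and $w$ be words.
\begin{enumerate}
\item The support of the $R$-module $\Ext^{>0}_\Lambda(\hM_u,\hM_w)$ is the union of the subspaces $\{z_e=0\mid e\in C\}$, over all $C$ at which $u$ lies over $w$.
\item We have $\Ext^{>0}_A(M_u,M_w)=0$ if and only if $u$ does not lie over $w$ at any $C$. In this case $\Hom_A(M_u,M_w)$ has left multiplication by $g_{wu}$ as a basis.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Hom_\Lambda(\hM_{u_Q},\hM_w)=Rg_{wu_Q}$ and $g_{wu}g_{uu_Q}=\mu(w,u,u_Q)g_{wu_Q}$. Hence
\[
\Hom_\Lambda(P_Q,\hM_w)=R\,\mu(w,u,u_Q)^{-1}g_{wu},
\]
compatibly with restriction of maps. So $\mathcal{C}=\Hom_\Lambda(F(u),\hM_w)$ is the completion of a complex of finitely generated $\mathbb{Z}^E$-graded modules over the polynomial ring, and we may compute degree by degree.

Let $D=\{e\mid u_e\neq w_e\}$, and for $\alpha\in\mathbb{Z}^E$ let $J=\{e\mid\alpha_e<0\}$. The component of degree $\alpha$ vanishes unless $J\subseteq D$ and $\alpha_e=-1$ for all $e\in J$. In that case $Q$ contributes to it if and only if $Q\not\subseteq X_e$ for every $e\in J$. Therefore
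\[
\Ext^i_\Lambda(\hM_u,\hM_w)_\alpha=H^i\Bigl(X,\ \bigcup_{e\in J}X_e;\ K\Bigr).
\]
We evaluate this using Lemma~\ref{lem:ample} and the nerve theorem. Recall that $X$ is contractible.
\begin{itemize}
\item If $J=\emptyset$, we obtain $K$ in degree $i=0$.
\item If $J\neq\emptyset$ and $u|_J\in\cS$, then all intersections of the $X_e$, $e\in J$, are contractible. So is their union, and we obtain zero.
\item If $u|_J$ is a half not in $\cS$, then the full intersection is empty and all others are contractible. The union is homotopy equivalent to a sphere of dimension $|J|-2$, and we obtain $K$ in degree $i=|J|-1>0$.
\end{itemize}

The support of a $\mathbb{Z}^E$-graded module is a union of coordinate subspaces. It contains $\{z_e=0\mid e\in G\}$ exactly when the module survives inverting the $z_e$ with $e\notin G$. Multiplication by $z_e$ is bijective on the components of $\mathcal{C}$ with $\alpha_e\geqslant0$. So $\Ext^{>0}$ survives if and only if it is non-zero in some degree with $J\subseteq G$. By the list above, this happens if and only if $u$ contains a half not in $\cS$ with support in $G\cap D$. This proves~(1).

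By Lemma~\ref{lem:res}, the complex $\mathcal{C}\otimes_RK$ computes $\Ext_A(M_u,M_w)$. Now $\mathcal{C}$ is a bounded complex of finitely generated free $R$-modules. If it has cohomology in positive degree, then its top cohomology commutes with $-\otimes_RK$ and survives by Nakayama's lemma. Otherwise $\mathcal{C}$ is the direct sum of $H^0(\mathcal{C})=Rg_{wu}$ and a contractible complex. This proves~(2).
\end{proof}

\subsection{Bijection for simplices}

Proposition~\ref{prop:ext} shows that every $M_u$ is exceptional. To see that there are no other exceptional modules, we lift them to $\Lambda$.

\begin{lemma}\label{lem:lift}
Let $M$ be an $A$-module with $\Ext^2_A(M,M)=0$. Then $\dim M=rN$ for an integer $r$ with $r^2\leqslant\dim\End_A(M)$. If $r=1$, then $M\cong M_u$ for some word $u$.
\end{lemma}
\begin{proof}
We first recall the usual lifting argument; compare \cite{ads}. As $\Lambda$ is free over $R$, an algebra map $\Lambda\to\End_K(M)\otimes R/\fm^k$ lifts $R$-linearly modulo $\fm^{k+1}$. The failure of the lift to be multiplicative is a Hochschild $2$-cocycle of $A$ with values in $\End_K(M)\otimes\fm^k/\fm^{k+1}$. Since $\mathrm{HH}^2(A,\End_K(M))=\Ext^2_A(M,M)=0$, the lift can be corrected to an algebra map. In the limit we obtain a $\Lambda$-module $\hM$, free over $R$, with $\hM/\fm\hM\cong M$.

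Over the fraction field of $R$, the algebra $\Lambda$ becomes the full $N\times N$ matrix algebra, and $\hM$ becomes a sum of $r$ copies of its simple module. Hence $\dim M=rN$. Endomorphisms are the solutions of a linear system with coefficients in $R$, whose rank can only drop modulo $\fm$. So $\dim\End_A(M)\geqslant r^2$.

Suppose that $r=1$. Each $\hM g_{yy}$ is free of rank one, so $\hM$ is a module of row vectors $\bigoplus_{y\in W}Rf_y$, with the $f_y$ non-zero in the fraction field. Stability under $\Lambda$ means that
\[
\nu(f_y)\leqslant\nu(f_x)+\nu(z^{x\setminus y})\qquad(x,y\in W)
\]
for the valuation $\nu$ at each prime element of the factorial ring $R$. At primes other than the $z_e$, the value $\nu(f_y)$ is therefore independent of $y$. At $z_e$ it depends only on $y_e$, and its two values satisfy $\nu_a-\nu_b\in\{0,1\}$. Put $u_e=b$ if this difference is $1$, and $u_e=a$ otherwise. Then $f_y=z^{u\setminus y}$, up to units and a common factor, and so $\hM\cong\hM_u$.
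\end{proof}

\begin{proposition}\label{prop:simp}
The map $u\mapsto M_u$ is a bijection from the transversal simplices of $L(V)$ to the exceptional $A$-modules. Moreover, $M_u$ is projective-injective if and only if $u$ is a face of $L(V)$.
\end{proposition}
\begin{proof}
Surjectivity follows from Lemma~\ref{lem:lift}. Each edge $\{a_e,b_e\}$ lies in a maximal simplex of $\cS$, so there are $x,y\in W$ which differ only at $e$. The element $g_{xy}$ acts non-trivially on $M_u$ if and only if $u_e=x_e$. Hence $M_u$ determines $u$.

Comparing the actions on bases shows that the dual of the left module $Ag_{yy}$ is $M_{\bar y}$. So $M_u$ is projective-injective if and only if both $u$ and $\bar u$ lie in $\cS$, that is, if and only if $u$ contains no half. A vertex set is a face precisely when it contains, together with any half of a circuit, also the other half. For a word, this again says that it contains no half.
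\end{proof}

\subsection{Bijection for triangulations}

For $\cT\in\tri(L(V))$, put $M_\cT=\bigoplus_{u\in W(\cT)}M_u$.

\begin{corollary}\label{cor:tri}
The map $\cT\mapsto M_\cT$ is a bijection $\tri(L(V))\to\etilt A$. Every basic tilting $A$-module has dimension at least $\dim A$, with equality exactly for the elements of $\etilt A$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:res} and Proposition~\ref{prop:ext}, the module $M_\cT$ is self-orthogonal, has finite projective dimension, and has endomorphism algebra $A_\cT$. The anti-automorphism of $H$ turns the left $A_\cT$-module $M_\cT$ into the right $A_\cT$-module attached to $\cS$. The same results therefore apply to it, with $\cS$ and $\cT$ interchanged: it has finite projective dimension, it is self-orthogonal, and its endomorphisms are given by the action of $A$. Applying $\Hom_{A_\cT}(-,M_\cT)$ to a finite projective resolution of this left module gives an exact sequence $0\to A\to T^0\to\dots\to T^d\to0$ with $T^i\in\add M_\cT$. So $M_\cT\in\etilt A$.

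Conversely, a basic tilting module has $N$ indecomposable summands. If they are exceptional, they are given by $N$ pairwise non-crossing words, by Propositions~\ref{prop:simp} and~\ref{prop:ext}. These come from a unique triangulation by Theorem~\ref{thm:gp}. Finally, Lemma~\ref{lem:lift} shows that each indecomposable summand of a tilting module has dimension at least $N$, with equality if and only if it is exceptional.
\end{proof}

Proposition~\ref{prop:ext} also identifies the usual partial order on tilting modules:
\begin{equation}\label{eq:order}
\Ext^{>0}_A(M_\cT,M_{\cT'})=0\iff\text{every half in $\cT\setminus\cT'$ lies in $\cS$.}
\end{equation}
In what follows, $w^J$ denotes the word $w$ with the letters in $J\subseteq E$ switched.

\begin{proposition}\label{prop:flip}
Suppose that $\cS$ is regular. Two triangulations $\cT$ and $\cT'$ are related by a bistellar flip if and only if $M_\cT$ and $M_{\cT'}$ are related by an irreducible mutation.
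\end{proposition}
\begin{proof}
Suppose that a flip replaces $\bar c\in\cT$ by $c\in\cT'$, with support $C$. By symmetry we may assume that $c\notin\cS$. The words removed are the $w\in W(\cT)$ containing $\bar c$, and the words added are the corresponding $w^C$. The words $w^J$ with $\emptyset\neq J\subsetneq C$ lie in both triangulations. The maps $g_{w^{J\cup e}w^J}$, with Koszul signs, form a complex
\[
0\to\hM_w\to\bigoplus_{|J|=1}\hM_{w^J}\to\dots\to\bigoplus_{|J|=|C|-1}\hM_{w^J}\to\hM_{w^C}\to0,
\]
where $J$ ranges over subsets of $C$. Its component at $y\in W$ is the Koszul complex on elements $t_e$, $e\in C$, where $t_e=z_e$ if $y_e=c_e$ and $t_e=1$ otherwise. Since $y$ does not contain $c$, some $t_e$ equals $1$. So the complex is split exact over $R$, and modulo $\fm$ it gives \eqref{eq:exchange}.

To prove irreducibility, let $h\in\cT$ be a half with support $C'\neq C$, and choose $w\in W(\cT)$ containing $h$. If $w\notin\cT'$, switch one of its letters in $C\setminus C'$. In either case we find a word of $\cT\cap\cT'$ containing $h$. A triangulation containing all the common words therefore agrees with $\cT$ on every circuit but one, and so is $\cT$ or $\cT'$.

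Conversely, suppose we have an irreducible mutation. The sequences \eqref{eq:exchange} lead from $M_x$ to $M_{x'}$, for some bijection $x\mapsto x'$ from $W(\cT)\setminus W(\cT')$ to $W(\cT')\setminus W(\cT)$. Let $\mathcal{D}\neq\emptyset$ be the set of circuits on which $\cT$ and $\cT'$ differ.

\emph{Step 1. If $x\in W(\cT)$ and $G\subseteq E$ satisfy $x|_G\notin\cT'$, then $x'|_G\notin\cT$, and $x'|_G$ determines $x|_G$.}

By Lemma~\ref{lem:res}, the class of $M_u$ in $K_0(\proj A)=\mathbb{Z}W$ is $\sum_Q(-1)^{\dim Q}u_Q$. Restricting words to $G$ gives a surjection $\mathbb{Z}W\to\mathbb{Z}(W|_G)$. The image of this class depends only on $u|_G$, and we denote it by $\gamma(u|_G)$. As $M_\cT$ is tilting, the $\gamma(p)$ with $p\in W(\cT)|_G$ span $\mathbb{Z}(W|_G)$. They form a basis, because $W(\cT)|_G$ and $W|_G$ have the same size by Theorem~\ref{thm:gp}, applied to the face $L(V|_G)$. Now \eqref{eq:exchange} gives
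\[
\gamma(x'|_G)=\pm\gamma(x|_G)+\sum_p n_p\,\gamma(p),
\]
where $p$ ranges over words on $G$ lying in $\cT\cap\cT'$. So $x|_G$ is the only word outside $\cT'$ in the expansion of $\gamma(x'|_G)$ in this basis. Both claims follow, since $x'|_G\in\cT'$.

\emph{Step 2. If a planar set $G$ supports two circuits of $\mathcal{D}$, then all circuits supported in $G$ lie in $\mathcal{D}$.}

By Theorem~\ref{thm:lv}, we can list the halves supported in $G$ in cyclic order as $h_1,\dots,h_{2k}$, so that $\cT$ contains $h_1,\dots,h_k$ and $\cT'$ contains $h_{j+1},\dots,h_{j+k}$, with $2\leqslant j\leqslant k$. Suppose that $j<k$. A word on $G$ selects a closed side of each of the $k$ lines, so it contains at most two halves, and these are consecutive. As $h_{j-1},h_j,h_{j+1}\in\cT$, every word on $G$ containing $h_j$ lies in $\cT\setminus\cT'$. Extend each of them to some $x\in W(\cT)$. Step~1, applied to the support of $h_j$, shows that $x'$ contains $\bar h_j=h_{j+k}$. Applied to $G$, it shows that the resulting words $x'|_G$ are distinct. By counting, every word on $G$ containing $h_{j+k}$ lies in $\cT'$. But the signs of a dependence strictly between the rays $h_{j+k}$ and $h_{j+k+1}$ give such a word containing $h_{j+k+1}\notin\cT'$. Hence $j=k$.

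\emph{Step 3. The set $\mathcal{D}$ has one element.}

Dimension shifting in \eqref{eq:exchange} gives $\Ext^{>0}_A(M_\cT,M_{\cT'})=0$. By \eqref{eq:order}, $\cT$ agrees with $\cS$ on $\mathcal{D}$. Let $\cS$ be given by heights $\omega$. Then $\cS$ contains the half defined by a minimal dependence $\lambda$ exactly when
\[
\theta(\lambda):=\sum_e\lambda_e\bigl(\omega(a_e)-\omega(b_e)\bigr)>0 .
\]
The circuits in $\mathcal{D}$ define distinct hyperplanes in the space of linear forms on dependences, and $\theta$ lies in a chamber of this arrangement. Take $\eta$ in an adjacent chamber. Choose halves according to the sign of $\eta$ on $\mathcal{D}$, and according to $\cT$ elsewhere. By Step~2, on each planar set this choice either agrees with $\cT$, agrees with $\cT'$, or is given by a linear form. By Theorem~\ref{thm:lv} it defines a triangulation $\cT''$, which differs from $\cT$ on exactly one circuit. A word of $\cT\cap\cT'$ contains no half of a circuit in $\mathcal{D}$, so it lies in $\cT''$. Irreducibility forces $\cT''=\cT'$, and Lemma~\ref{lem:flip} completes the proof.
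\end{proof}

\begin{remark}
Irreducibility was used only in the last sentence. Moving $\eta$ from $\theta$ to $-\theta$, one wall at a time, shows that every mutation is a composite of irreducible ones. Liu's zonotope \cite{liu} thus yields an algebra for which $\etilt A$ is finite but is not connected by mutations.
\end{remark}

\begin{proposition}\label{prop:generic}
Suppose that $V$ is in general position. Then the internal $n$-simplices of $L(V)$ correspond to the exceptional modules which are not projective-injective. Moreover, $\cT$ and $\cT'$ are related by a flip if and only if $M_\cT$ and $M_{\cT'}$ differ in exactly one indecomposable summand.
\end{proposition}
\begin{proof}
An internal simplex meets every pair $\{a_e,b_e\}$, so an internal $n$-simplex is a word which is not a face. Conversely, such a word $u$ contains a half $c$. The smallest face containing $u$ then contains $u\cup\bar c$, which spans $L(V)$ affinely because the support of $c$ spans $\mathbb{R}^d$. The first claim now follows from Proposition~\ref{prop:simp}.

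Suppose that a flip replaces $\bar c$ by $c$, with support $C$, and removes two words $w$ and $w'$. They differ at some $f\notin C$. Let $B\subset C$ have $d$ elements. Then $w\cup c|_B$ and $w'\cup c|_B$ lie in $\cT$ and contain opposite halves of the circuit supported on $B\cup f$, which is impossible.

Conversely, suppose that $W(\cT)\setminus W(\cT')=\{x\}$, and let $h\in\cT\setminus\cT'$ be a half with support $C$. Then $x$ is the only word of $\cT$ containing $h$, so $x^{\{e\}}\notin\cT$ for $e\notin C$. For $e\in C$, the set $h\cup\{a_e,b_e\}$ contains no half other than $h$, so it lies in a maximal simplex of $\cT$. This simplex contains $x$, and hence $x^{\{e\}}$. Thus $C=\{e\mid x^{\{e\}}\in\cT\}$ is unique, and Lemma~\ref{lem:flip} applies.
\end{proof}

\begin{example}
Let $V$ consist of three vectors spanning the plane with $\bv_1=\bv_0+\bv_2$. The only circuit is $(bab,aba)$, and the two triangulations are the two rhombus tilings of a hexagon. If $bab\in\cS$, then $A$ has seven simple modules and eight exceptional modules, of which six are projective-injective. The flip is given by the exact sequence
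\[
0\to M_{bab}\to M_{aab}\oplus M_{bbb}\oplus M_{baa}\to M_{abb}\oplus M_{aaa}\oplus M_{bba}\to M_{aba}\to0 .
\]
\end{example}

\subsection{Compatibility with preprojective algebras}

Let $d=1$ and $\bv_e=1$ for all $e$, so that $L(V)=\Delta_n\times\Delta_1$. Let $\cS$ be the staircase triangulation, with words $x_k=a^kb^{n+1-k}$ for $0\leqslant k\leqslant n+1$. Then $\Lambda$ is the path algebra over $R$ of the quiver with arrows $\alpha_k\colon k\to k+1$ and $\beta_k\colon k+1\to k$, for $0\leqslant k\leqslant n$, modulo the relations $\alpha_k\beta_k=z_ke_k$ and $\beta_k\alpha_k=z_ke_{k+1}$. Here $e_k$ is the idempotent at $k$. There is a surjection $\Lambda\to\Pi_n$ which kills $e_0$ and $e_{n+1}$ and sends every $z_k$ to the central nilpotent element $\sum_{i=1}^{n-1}\alpha_i\beta_i$.

\begin{proposition}\label{prop:prism}
If $u$ is an internal $n$-simplex of $\Delta_n\times\Delta_1$, then $F(u)\otimes_\Lambda\Pi_n$ is homotopy equivalent to the two-term presilting complex attached to $u$ in \cite{iw}. For the two remaining words it is contractible.
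\end{proposition}
\begin{proof}
The complex $P=F(u)\otimes_\Lambda\Pi_n$ has two terms. Every map between them lifts to $\Lambda$, so $\Hom(P,P[1])$ is a quotient of $\Ext^1_\Lambda(\hM_u,\hM_u)=0$. Thus $P$ is presilting. The edge of $X$ in direction $k$ joins $x_k$ and $x_{k+1}$. Its vertex farthest from $u$ is $x_k$ if $u_k=a$, and $x_{k+1}$ if $u_k=b$. For $1\leqslant k\leqslant n$, the $k$th entry of the $g$-vector of $P$ is therefore $1$ if $u_{k-1}u_k=ab$, it is $-1$ if $u_{k-1}u_k=ba$, and it is $0$ otherwise. These are the $g$-vectors computed in \cite{iw}, and they determine two-term presilting complexes by \cite[Theorem~5.5]{air}.
\end{proof}

The next result explains why Theorem~\ref{thm:main} cannot be stated with two-term complexes and simplices of codimension one.

\begin{proposition}\label{prop:limit}
Let $P$ be a polytope of dimension at least two. Suppose that its internal simplices of codimension one are in bijection with the indecomposable two-term presilting complexes over some finite-dimensional algebra, so that triangulations correspond to two-term silting complexes and flips to mutations. Then $P$ is an iterated pyramid over a polygon or over a prism $\Delta_n\times\Delta_1$. In particular, $P$ is not $\Delta_l\times\Delta_m$ with $l,m\geqslant2$.
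\end{proposition}
\begin{proof}
Call these simplices \emph{walls}. Every summand of a two-term silting complex can be mutated \cite{air}, so each wall of each triangulation is the only wall removed by some flip. A flip of $Z*\partial Z'*\cL$ removes at least $\binom{|Z'|}{2}\geqslant1$ walls for each maximal simplex of $\cL$. Hence, for the flip in question, the star of $Z$ consists of the two maximal simplices adjacent to the wall.

Suppose that some triangulation has an internal simplex $\rho$ of codimension two. Its link is a cycle, and we choose the triangulation so that this cycle is as short as possible. Flip a wall $\rho\cup\{p\}$. Since $\rho$ lies in at least three maximal simplices, it does not contain $Z$, and so survives. Its link loses $p$ and gains no vertex, a contradiction.

Every simplex occurs in some triangulation, so $P$ has no internal simplex of codimension two or more. By the classification of Nill and Padrol \cite[Theorem~2]{np}, such a polytope is an iterated pyramid over a polygon or over a prism.
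\end{proof}

\subsection{Products of simplices}

Let $P$ be any polytope, placed in an affine hyperplane not through the origin. Let $V$ be its vertex set and let $A=A_\cS$ for some $\cS\in\tri(L(V))$. For $\sigma\subseteq E$, write $M_\sigma$ and $\hM_\sigma$ for the modules of the word with letter $b$ on $\sigma$ and $a$ elsewhere. By Proposition~\ref{prop:ext}, the module $M_\sigma\oplus M_\tau$ fails to be self-orthogonal if and only if
\begin{equation}\label{eq:sep}
Z\subseteq\sigma\setminus\tau\quad\text{and}\quad Z'\subseteq\tau\setminus\sigma\quad\text{for some circuit $(Z,Z')$ of $P$.}
\end{equation}
In particular, an abstract simplicial complex $\cK$ on the vertices of $P$ is a geometric simplicial complex if and only if $\bigoplus_{\sigma\in\cK}M_\sigma$ is self-orthogonal.

Now let $P=\Delta_l\times\Delta_m$. Its vertices are the entries of an $(l+1)\times(m+1)$ matrix, or the edges of the complete bipartite graph on the rows and columns. Its simplices are the forests, and they are all unimodular. Its circuits are the cycles, each divided into two matchings \cite[Section~6.2]{drs}. A tope is a subgraph in which every row has degree one, or in which every column has degree one. For $\cT\in\tri(P)$, let $\cP(\cT)$ be its set of topes, and put
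\[
N_\cT=\bigoplus_{\sigma\in\cP(\cT)}M_\sigma,\qquad \widehat N_\cT=\bigoplus_{\sigma\in\cP(\cT)}\hM_\sigma .
\]
Every matching in $\cT$ lies in a spanning tree in $\cT$, and hence in a member of $\cP(\cT)$.

\begin{lemma}\label{lem:topes}
A set of pairwise non-crossing topes has at most $\binom{l+m+2}{l+1}-\delta_{lm}$ elements, and $\cT\mapsto\cP(\cT)$ is a bijection from $\tri(P)$ to the sets attaining this bound.
\end{lemma}
\begin{proof}
Let $\cP$ be a set of pairwise non-crossing topes. Let $\cK$ consist of the subgraphs each of whose matchings lies in a member of $\cP$. Then $\cK$ does not contain both halves of any circuit, so it is a geometric simplicial complex. Call a non-negative integer matrix \emph{admissible} if its support is in $\cK$. Its \emph{margins} $(\alpha,\beta)$ are its vectors of row sums and column sums.

Suppose that $Y$ and $Y'$ are admissible, with equal row sums, and that the column sums of $Y-Y'$ are $\eps_p-\eps_q$. View $Y-Y'$ as a flow, directed from rows to columns at positive entries and from columns to rows at negative entries. It has no directed cycle, since the two supports do not cross. So it is zero if $p=q$, and a path from $q$ to $p$ otherwise. Thus there is at most one admissible matrix $Y(\alpha,\beta)$ with given margins, and in the situation just described
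\begin{equation}\label{eq:mono}
Y_{ip}\geqslant Y'_{ip}\quad\text{for every row $i$.}
\end{equation}

The margins of topes are the pairs $(\mathbf{1},\beta)$ and $(\alpha,\mathbf{1})$ with equal totals, and there are $\binom{l+m+2}{l+1}-\delta_{lm}$ of these. This gives the bound. If $\cP=\cP(\cT)$, then $\cT\subseteq\cK$, so $\cT=\cK$ by \eqref{eq:cross}. By unimodularity all margins then occur, so the bound is attained.

It remains to show that $\cK$ is a triangulation whenever $\cP$ attains the bound. We prove that $Y(\alpha,\beta)$ exists for all non-negative integer vectors $\alpha$ and $\beta$ with equal totals. Then $\cK$ covers the rational points of $P$, and hence all of $P$.

First let $\alpha$ be a $0/1$ vector. We use descending induction from $\alpha=\mathbf{1}$. If $\alpha_i=0$, choose any column $q$, and let $(i,p)$ be the non-zero entry in row $i$ of $Y(\alpha+\eps_i,\beta+\eps_q)$. By \eqref{eq:mono}, this entry is also non-zero in $Y(\alpha+\eps_i,\beta+\eps_p)$. Deleting it gives $Y(\alpha,\beta)$. The case where $\beta$ is a $0/1$ vector is symmetric.

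For the remaining margins we use induction on the total. Choose $i$ and $p$ with $\alpha_i\geqslant2$ and $\beta_p\geqslant2$, and let $(j,p)$ be a non-zero entry of $Y(\alpha-\eps_i,\beta-\eps_p)$. If $j=i$, we increase this entry by one and are done. Otherwise let $Y=Y(\alpha-\eps_j,\beta-\eps_p)$, and write $\eps_{jp}$ for a matrix unit. For any non-zero entry $(i,q)$ of $Y$, the matrix $Y(\alpha-\eps_i,\beta-\eps_q)$ is non-zero at $(j,p)$ by \eqref{eq:mono}. Subtracting $\eps_{jp}$ and using uniqueness, we find that
\[
Y+\eps_{jp}-\eps_{iq}=Y(\alpha-\eps_i,\beta-\eps_q)
\]
is admissible. Row $i$ of $Y$ has sum at least two, while a matching uses at most one entry of that row. So every matching in the support of $Y+\eps_{jp}$ lies in the support of one of these admissible matrices. Hence $Y+\eps_{jp}$ is admissible, and its margins are $(\alpha,\beta)$.
\end{proof}

\begin{proposition}\label{prop:product}
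A basic self-orthogonal module in $\add\{M_\sigma\mid\sigma\text{ a tope}\}$ has at most $\binom{l+m+2}{l+1}-\delta_{lm}$ indecomposable summands, and $\cT\mapsto N_\cT$ is a bijection from $\tri(\Delta_l\times\Delta_m)$ to the modules attaining this bound. Distinct triangulations $\cT$ and $\cT'$ are related by a flip if and only if the $R$-module
\[
\Ext^{>0}_\Lambda(\widehat N_\cT\oplus\widehat N_{\cT'},\ \widehat N_\cT\oplus\widehat N_{\cT'})
\]
has irreducible support.
\end{proposition}
\begin{proof}
The two halves of a circuit cover the same rows and columns, so a tope containing one half is disjoint from the other. For topes $\sigma$ and $\tau$, condition \eqref{eq:sep} therefore says exactly that they cross. The first statement follows from Lemma~\ref{lem:topes}.

Every half in $\cT$ or $\cT'$ lies in a tope of that triangulation. By Proposition~\ref{prop:ext}(1), the support in question is thus the union of the subspaces $\{z_e=0\mid e\in Z\cup Z'\}$, over the circuits with $Z\in\cT$ and $Z'\in\cT'$. None of these subspaces contains another, so the second statement follows from Lemma~\ref{lem:flip}.
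\end{proof}

\end{document}
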